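\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{Erd\H{o}s Sieves and Group Rotations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\q}{\mathbb{Q}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\grf}{G_{R,F}}
\newcommand{\mmp}{\mathbb{P}}

\begin{document}

\begin{abstract}
An Erd\H{o}s sieve $R$ removes congruence classes of summable density, modulo pairwise coprime ideals, from the ring of integers of an \'etale $\q$-algebra. Ara\'ujo proved that the shift on the $R$-admissible sets, with its Mirsky measure, is isomorphic to a rotation of an explicit compact abelian group. We prove this theorem in full generality from the Chinese Remainder Theorem and a union bound. The proof uses no ergodicity, minimal sieves or light tails, and it gives the inverse map explicitly. As applications we recover the spectrum of the system and the fact that the admissible sets determine the Mirsky measure.
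\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the main theorem of Ara\'ujo's article \cite{part2}, which together with \cite{part1} extends Sarnak's program to Erd\H{o}s sieves.

Let $K$ be an \'etale $\q$-algebra with ring of integers $\co_K$. A sieve $R$ prescribes, for each $\gb$ in an infinite family $\cb_R$ of pairwise coprime invertible ideals, a set $R_\gb\neq\co_K$ made of $|R_\gb|$ congruence classes modulo $\gb$. The elements that lie in no $R_\gb$ form the set $\cf_R$ of $R$-free numbers, and $R$ is called Erd\H{o}s when the densities $|R_\gb|/N(\gb)$ have a finite sum. If the sets $R_\gb$ are translated independently and uniformly at random, the free numbers become a random subset of $\co_K$. Its law is the Mirsky measure $\nu_R$, which lives on the space $\Omega_R$ of $R$-admissible sets and is invariant under the shift $S$. We prove the following result, which is Theorem 1.4 of \cite{part2} (see Theorem~\ref{thm: main} below).

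\begin{theorem}
\label{thm: intro}
For an Erd\H{o}s sieve $R$, put
\[
F(R_\gb)=\{x\in\co_K: x+R_\gb=R_\gb\},\qquad \grf=\prod_{\gb\in\cb_R}\co_K/F(R_\gb).
\]
Equip $\grf$ with its Haar measure $\mmp^F$ and the rotations $T^F_a(g)_\gb=g_\gb+a$, $a\in\co_K$, and let $R(g)$ be the sieve with $R(g)_\gb=R_\gb-g_\gb$. Then $g\mapsto\cf_{R(g)}$ is an isomorphism from $(\grf,T^F,\mmp^F)$ to $(\Omega_R,S,\nu_R)$.
\end{theorem}

Cellarosi and Sinai \cite{CS} obtained such an isomorphism for the squarefree integers, and Cellarosi and Vinogradov \cite{CV} for $k$-free integers in number fields. The $\cb$-free case $R_\gb=\gb$ was settled over $\q$ by El Abdalaoui, Lema\'nczyk and de la Rue \cite{ALR}, and over number fields by Ara\'ujo, Dymek and Ku\l aga-Przymus \cite{ADK}. For general sieves over $\q$, the result is credited in \cite{part2} to Lemma 2.2.21 of \cite{KLW}.

The proof in \cite{part2} contracts $R$ to a minimal sieve and shows that a minimal sieve with strong light tails is determined by its free numbers. It then combines the pointwise ergodic theorem with two theorems of \cite{part1} to see that almost every $R(g)$ has strong light tails. Alternatively, one can regard $\cf_R$ as a weak model set (see Section 2 of \cite{GK}), compute the Haar periods of its window, and apply Theorem B2 of Keller and Richard \cite{KR}. The later proof of that theorem in \cite{KRS} rests on the torus parametrisation, the pointwise ergodic theorem and the Lusin--Souslin theorem.

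The simplest earlier argument we know, and the closest to ours, is the one for $\cb$-free integers in Section 3 of \cite{ALR}. We take from it the idea of reading $g_\gb$ off the congruence classes that $\cf_{R(g)}$ misses, and our inverse map adapts the map $\theta$ of \cite{Peckner} and \cite[Section 1.2]{KLW}. What has to be shown is that, almost surely, no class is missed by accident. In \cite{ALR} a point of the class is fixed in advance. It survives with positive probability, because an infinite product is nonzero. Probability one is then obtained from a zero-one law, which is a separate lemma and relies on the ergodicity of an auxiliary odometer.

Our one new step is to choose the point later. We first reveal $L$ coordinates of $g$, and then use the Chinese Remainder Theorem to pick a point of the class that these coordinates do not remove. The other coordinates remove it with probability at most a tail of the Erd\H{o}s series, and this tends to $0$. So the infinite product, the zero-one law and ergodicity all drop out. The Chinese Remainder Theorem, which was the source of ergodicity, is now applied directly. Splitting a sieve into a finite part and a tail is of course classical (see for example Section 3 of \cite{GK}). For a fixed sieve the tail is the hard part, which is why the deterministic counterpart of our lemma, Lemma 5.19 of \cite{part1}, assumes weak light tails. For a random sieve a union bound is enough.

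Section 2 contains the definitions. In Section 3 we prove Theorem~\ref{thm: intro}, without using any result of the papers cited above, and afterwards deduce two other theorems of \cite{part2}.

\section{Preliminaries}

An \'etale $\q$-algebra $K$ is a product of finitely many number fields, and $\co_K\cong\z^n$ is the product of their rings of integers. An ideal $\gb$ is invertible exactly when its norm $N(\gb)=|\co_K/\gb|$ is finite. The Chinese Remainder Theorem says that finitely many congruence classes with pairwise coprime moduli always have a common element.

\begin{definition}
A sieve $R$ consists of pairwise coprime invertible ideals $\gb_1,\gb_2,\dots$ of $\co_K$ and sets $R_i\neq\co_K$, where $R_i$ is a union of $|R_i|\geq 0$ congruence classes modulo $\gb_i$. Its set of free numbers is $\cf_R=\co_K\setminus\bigcup_i R_i$. The sieve is Erd\H{o}s if
\[
\sum_{i}\frac{|R_i|}{N(\gb_i)}<\infty.
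\]
\end{definition}

Subsets of $\co_K$ are regarded as points of the compact space $\{0,1\}^{\co_K}$, on which $\co_K$ acts by $S_a(A)=A-a$. A set $A$ is \emph{$R$-admissible} if $-A+R_i\neq\co_K$ for all $i$. Equivalently,
\begin{equation}
\label{eq: admissible}
\text{for every $i$ there is some $t\in\co_K$ with } A\cap(R_i-t)=\emptyset.
\end{equation}
The condition $A\cap(R_i-t)=\emptyset$ is closed in $A$, and $R_i$ has finitely many translates. Hence the admissible sets form a compact $S$-invariant set $\Omega_R$.

Let $\mmp$ be the Haar measure of $G_R=\prod_i\co_K/\gb_i$, that is, the product of the uniform measures. The \emph{Mirsky measure} $\nu_R$ is the image of $\mmp$ under the map
\[
\varphi_R:G_R\to\Omega_R,\qquad \varphi_R(g)=\{a\in\co_K: a+g_i\notin R_i\text{ for all } i\}.
\]

An \emph{isomorphism} of measure preserving systems is an equivariant, measure preserving Borel map that restricts to a bijection, with Borel inverse, between invariant Borel sets of full measure.

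\section{Isomorphism and Spectrum of Dynamical Systems}

Throughout this section $R$ is an Erd\H{o}s sieve. The first subsection contains the whole proof of Theorem~\ref{thm: intro}, and the other two contain its applications.

\subsection{Isomorphism with a Rotation}

The stabilizer $F(R_i)$ is an additive subgroup of $\co_K$ containing $\gb_i$, so $H_i=\co_K/F(R_i)$ is a finite group. Under $\mmp^F$, the coordinates of $g\in\grf=\prod_iH_i$ are independent and uniform. The sets $R_i-t$ with $t\in H_i$ are well defined and pairwise distinct. Each consists of exactly $|R_i|$ classes modulo $\gb_i$, so
\begin{equation}
\label{eq: incomparable}
R_i-t\not\subset R_i-s\qquad\text{for distinct } s,t\in H_i.
\end{equation}
The projection $\pi:G_R\to\grf$ carries $\mmp$ to $\mmp^F$. In particular, for every $a\in\co_K$ and every $j$,
\begin{equation}
\label{eq: one point}
\mmp^F(\{g: a\in R_j-g_j\})=\frac{|R_j|}{N(\gb_j)}.
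\end{equation}
The map we have to invert is
\[
\varphi:\grf\to\Omega_R,\qquad \varphi(g)=\cf_{R(g)}=\co_K\setminus\bigcup_j(R_j-g_j).
\]
By construction $\varphi(g)$ misses $R_i-g_i$. We show that, almost surely, it misses no other translate of $R_i$.

\begin{lemma}
\label{lm: key}
For every $i$ and every $t\in H_i$, the set
\[
E_{i,t}=\{g\in\grf: g_i\neq t\text{ and }\varphi(g)\cap(R_i-t)=\emptyset\}
\]
is a Borel set of measure zero.
\end{lemma}

\begin{proof}
The sets $\{g:a\in\varphi(g)\}$ are closed, so $\varphi$ and $E_{i,t}$ are Borel. Take $L\geq i$, and let $C\subset\grf$ be a cylinder obtained by fixing $g_1,\dots,g_L$, with $g_i\neq t$. By \eqref{eq: incomparable}, some class modulo $\gb_i$ lies in $R_i-t$ and outside $R_i-g_i$. For every other $j\leq L$, some class modulo $\gb_j$ lies outside $R_j-g_j$, because $R_j\neq\co_K$. The Chinese Remainder Theorem therefore gives an $a\in\co_K$, depending on $C$ but not on the remaining coordinates, such that
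\[
a\in R_i-t\qquad\text{and}\qquad a\notin R_j-g_j\quad\text{for all } j\leq L.
\]
If $g\in C\cap E_{i,t}$, then $a\notin\varphi(g)$, so $a\in R_j-g_j$ for some $j>L$. By independence and \eqref{eq: one point},
\[
\mmp^F(C\cap E_{i,t})\leq\mmp^F(C)\sum_{j>L}\frac{|R_j|}{N(\gb_j)}.
\]
These cylinders are disjoint and cover $E_{i,t}$. Hence $\mmp^F(E_{i,t})\leq\sum_{j>L}|R_j|/N(\gb_j)$, which tends to $0$ as $L\to\infty$.
\end{proof}

We can now write down the inverse of $\varphi$.

\begin{theorem}
\label{thm: main}
The map $\varphi$ is an isomorphism from $(\grf,T^F,\mmp^F)$ to $(\Omega_R,S,\nu_R)$.
\end{theorem}

\begin{proof}
We have $\varphi(T^F_ag)=\varphi(g)-a$, and $\varphi_R=\varphi\circ\pi$ gives $\varphi_*\mmp^F=\nu_R$. So $\varphi$ is equivariant and measure preserving.

Order each of the finite sets $H_i$. For $A\in\Omega_R$, let $\theta(A)_i$ be the first $t\in H_i$ with $A\cap(R_i-t)=\emptyset$, which exists by \eqref{eq: admissible}. These conditions are closed, so $\theta:\Omega_R\to\grf$ is Borel. The set
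\[
G_0=\grf\setminus\bigcup_{i,t}E_{i,t}
\]
has full measure by Lemma~\ref{lm: key}, and it is invariant because $T^F_a(E_{i,t})=E_{i,t+a}$. For $g\in G_0$, the only $t\in H_i$ with $\varphi(g)\cap(R_i-t)=\emptyset$ is $g_i$, so $\theta(\varphi(g))=g$. Thus $\varphi$ is a bijection, with inverse $\theta$, from $G_0$ to
\[
\varphi(G_0)=\{A\in\Omega_R:\theta(A)\in G_0\text{ and }\varphi(\theta(A))=A\}.
\]
This set is Borel and invariant, and it has full measure since its preimage contains $G_0$.
\end{proof}

This completes the proof of Theorem~\ref{thm: intro}. A well known example (see Section 1.2 of \cite{KLW}) shows that a null set has to be discarded.

\begin{example}
Let $R_i=p_i^2\z$, where $p_i$ is the $i$-th prime. Given any enumeration $a_1,a_2,\dots$ of $\z$, put $g_i=-a_i \bmod p_i^2$. Then $a_i\in R_i-g_i$ for all $i$, so $\varphi$ sends the entire orbit of $g$ to the empty set.
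\end{example}

\begin{remark}
The proof also tells us how much of $\varphi(g)$ is needed to recover $g_i$. Let $L\geq i$, and let $D$ be any set of representatives of the classes modulo $\gb_1\cdots\gb_L$. In Lemma~\ref{lm: key} the point $a$ can always be taken in $D$. Summing over $t\in H_i$, we get
\[
\mmp^F(\{g:\theta(\varphi(g)\cap D)_i\neq g_i\})\leq|H_i|\sum_{j>L}\frac{|R_j|}{N(\gb_j)}.
\]
\end{remark}

\subsection{Computation of the Spectrum}

We now obtain ergodicity and the spectrum (Theorem 4.19 of \cite{part2}) by the standard argument with characters, as is done there. By the Chinese Remainder Theorem, for every $L$ the natural map
\begin{equation}
\label{eq: onto}
\co_K\to H_1\times\dots\times H_L
\end{equation}
is surjective. Its kernel is $F(R_1)\cap\dots\cap F(R_L)$.

\begin{corollary}
The system $(\Omega_R,S,\nu_R)$ is ergodic and has discrete spectrum. Its eigenvalues form the group
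\[
\Lambda=\{\chi\in\widehat{\co_K}:\chi\text{ is trivial on }F(R_1)\cap\dots\cap F(R_L)\text{ for some }L\}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm: main} we may work with $(\grf,T^F,\mmp^F)$. The continuous characters $\zeta$ of $\grf$ form an orthonormal basis of $L^2(\mmp^F)$, and $\zeta\circ T^F_a=\chi_\zeta(a)\zeta$, where $\chi_\zeta(a)=\zeta(a,a,\dots)$. Each $\zeta$ depends on finitely many coordinates, so \eqref{eq: onto} shows that $\zeta\mapsto\chi_\zeta$ is a bijection onto $\Lambda$. Hence the eigenvalues are the elements of $\Lambda$, and each is simple. Simplicity of the trivial eigenvalue is ergodicity.
\end{proof}

\subsection{Equality of Mirsky Measures}

Minimal sieves are also used in \cite{part2} to prove that $\Omega_R$ determines $\nu_R$ (Theorem 4.8 there). Lemma~\ref{lm: key} can replace them here as well. We call an admissible set \emph{maximal} if no admissible set contains it strictly. For $\cb$-free integers, the first paragraph of the next proof is essentially in Section 1.2 of \cite{KLW}.

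\begin{corollary}
The Mirsky measure is the only $S$-invariant probability measure on $\Omega_R$ for which almost every set is maximal. In particular, two Erd\H{o}s sieves with the same admissible sets have the same Mirsky measure.
\end{corollary}

\begin{proof}
Every $A\in\Omega_R$ satisfies $A\subset\varphi(\theta(A))$. Suppose that $g\in G_0$ and $\varphi(g)\subset A\in\Omega_R$. Then $\varphi(g)$ misses $R_i-\theta(A)_i$ for all $i$, so $\theta(A)=g$ and $A=\varphi(g)$. Thus $\nu_R$-almost every set is maximal.

Conversely, let $\mu$ be an invariant probability measure with this property. The set
\[
Z=\{(g,A)\in\grf\times\Omega_R: A\cap(R_i-g_i)=\emptyset\text{ for all } i\}
\]
is compact and invariant under the maps $T^F_a\times S_a$. Push $\mu$ to $Z$ by $A\mapsto(\theta(A),A)$, average its translates over growing cubes in $\co_K\cong\z^n$, and take a weak limit point. This gives an invariant probability measure $\lambda$ on $Z$ with second marginal $\mu$. Its first marginal is $T^F$-invariant, so it equals $\mmp^F$ by the surjectivity of \eqref{eq: onto}. For $\lambda$-almost every $(g,A)$, the set $A$ is maximal and is contained in the admissible set $\varphi(g)$, so $A=\varphi(g)$. Therefore $\mu=\varphi_*\mmp^F=\nu_R$.
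\end{proof}

\end{document}
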